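\documentclass[preprint,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Sparse networks generated by the Penna bit-string model: Exact small-world distances, clustering and assortative mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Maini coupled the Penna ageing model to a network in which offspring inherit the links of their parents. In simulations of dense networks they observed a small-world effect and assortative mixing. We prove both properties for the sparse version of their model, for every inheritance probability in $(0,1)$, in the limit of large population size $N$ followed by large mean degree $k$. The typical distance is $(2+o(1))\ln N/\ln k$, twice that of a random graph. An explicit recursion gives the density of every connected subgraph, and the clustering and assortative coefficients have positive limits. When few links are lost at a birth, these limits depend on one explicit number $\theta$. The degrees then follow a gamma law of shape $2+2\theta$, the clustering coefficient is $C=2/(3+2\theta)$, and the assortative coefficient is $r=7C/6$ for every life table.
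\end{abstract}
\maketitle

The bit-string model of Penna \cite{penna} explains ageing by the accumulation of inherited mutations. Its stationary age structure can be found analytically \cite{coe}. Much less is known about structures that are handed down along its genealogies, such as social ties.

Two standard features of social networks are the small-world effect, meaning high clustering together with logarithmic distances \cite{ws}, and assortative mixing, meaning a positive correlation between the degrees of neighbors \cite{newman}. Li and Maini \cite{lm} let Penna individuals inherit links and form new ones. At link density $0.1$ their simulations gave a path length of $2.03$ and a clustering coefficient near $0.45$ for about $1000$ vertices, and an assortative coefficient of $0.4952$ for about $500$ vertices. At this density a random graph also has path length near $2$. It therefore remained open whether the mechanism gives a small world when the degree is small compared with the population, and whether its clustering and assortativity survive as the population grows.

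The closest earlier analyses concern populations without ageing. Ilany and Ak\c{c}ay \cite{ia} gave mean-field approximations to the degree and clustering in a model with inherited and random links. Bienvenu, D\'ebarre and Lambert \cite{bdl} solved a Moran model with copying and link loss but no random links. They found the degree distribution and the expected numbers of cliques, and we take from them the idea of tracing a link back along a pair of ancestral lines. Copying has also been analyzed in growing networks \cite{lkbr,dey}. Degree correlations have been calculated for populations with births and deaths but no inheritance \cite{blt,mann}, and for static triadic closure \cite{cbt}. We know of no earlier determination of the distances or the assortativity in a stationary population with inherited links.

This paper has two aims. The first is to prove that the rules of \cite{lm}, with their ageing, selection and feedback, produce a sparse and assortative small world. The second is to calculate its distances, clustering, degree distribution and assortativity. All results are analytical.

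An individual has a genome $g$ of 32 bits and an age $a$, and we call $c=(g,a)$ its class. It is alive while $a\le32$ and the number $m$ of ones among its first $a$ bits is below a threshold $T\ge3$. As in \cite{lm}, its activity is
\begin{equation}
A(g,a)=[1-e^{(a-32)/2}]\,e^{-m/2}\quad (a\ge R),
\end{equation}
and $A=0$ below the reproduction age $R\ge1$ or after death. An offspring copies the genome of its parent, and with probability $p_3\in(0,1)$ one uniformly chosen bit is set to 1. Let $U(g,g')$ be the resulting mutation matrix and $W(g)=\sum_aA(g,a)$ the lifetime activity.

We fix a genome $g_0$ that is active at ages $R$ and $R+1$, and for which $W(g)U(g,g)$ is strictly larger than for any genome obtained from it by adding ones. One exists for the values $R=8$, $T=4$, $p_3=0.1$ of \cite{lm}: take a maximizer of $W(g)U(g,g)$ with the most ones. It has $W>1$, so it is active at two ages at least. Write $W_0=W(g_0)$ and $U_0=U(g_0,g_0)$. The triangular system
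\begin{equation}
b_{g'}=\frac1{W_0U_0}\sum_g b_gW(g)U(g,g')
\end{equation}
has a nonnegative solution supported on $g_0$ and its mutants, unique up to scale. Put $\pi(g,a)=b_g$ on the living classes, normalize $\pi$ to a probability, and discard classes with $\pi=0$. Then $\pi$ is a mutation--selection balance. Its newborn fraction is $b=\sum_gb_g\le1/3$, and its mean activity is $\bar A=bW_0U_0$. We write $b_0=b_{g_0}$. For carrying capacity $N_{max}$, the stationary population size is $N=int\{N_{max}(1-2b)/(1-b)^2\}$.

The network has parameters $k>0$, $\kappa\ge0$ and $q=1-\delta\in(0,1)$, and evolves by the following rules.

(i) Initialization: There are $N$ individuals, whose class fractions tend to $\pi$ as $N\to\infty$. Each pair is linked independently with probability $p_1=k/N$.

(ii) Death: In each year $n\ge1$ all ages increase by one, and the dead are removed with their links.

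(iii) Creating new interactions: We draw $int\{\kappa N\}$ pairs of survivors independently, with probabilities proportional to $A_iA_j$, and link each pair that is not yet linked.

(iv) Birth: If there are $S$ survivors, $int\{S(1-S/N_{max})\}$ offspring are born one after another. Each chooses its parent independently, with probability proportional to activity. It links to the parent and copies each current link of the parent independently with probability $q_n$. If the number of links just before the births exceeds $int\{p_1S(S-1)/2\}$, then $q_n=q$ and the year is called \emph{low}. Otherwise $q_n=1$ and the year is \emph{normal}. The first year is normal.

\emph{Remark 1}: These are the rules of \cite{lm}, where $q=0.9$, with three changes. The probabilities $p_1$ and $p_2$ of initial and new links are of order $1/N$, the population starts in demographic balance, and isolated individuals are not removed. Ref.~\cite{lm} does not say how often the number of links is tested. We test it once a year.

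\emph{Remark 2}: We first let $N\to\infty$ with $k$ and $n$ fixed, and then let $k\to\infty$. The abbreviation w.h.p.\ means with probability tending to one in the first limit, and $o(1)$ refers to the second unless stated otherwise. A limit $\delta\to0$, when used, is taken last. The positive constants $K$ and $\epsilon$ may change from line to line, but do not depend on $N$, $k$ or $n$.

\emph{Remark 3}: Put $\tau=\lceil k\ln^2k\rceil$. We call a year $n>\tau$ \emph{regular} if at least $\ln^2k$ years have passed since the last low year. Low years will turn out to be of order $k$ years apart, so all but a fraction $o(1)$ of late years are regular. The theorems hold uniformly over regular years.

We begin with the ancestral lines. The \emph{source} of an individual is its parent if it is newborn, and otherwise the individual itself one year earlier. Let $c^+$ be the class $c$ aged by one year. An individual of class $c'=(g',a)$ is on average the source of $\Lambda(c',c)$ individuals of class $c$, where $\Lambda(c',c'^+)=1$ if it survives, and $\Lambda(c',(g,0))=A(c'^+)U(g',g)/(W_0U_0)$. Since $\pi\Lambda=\pi$, the matrix
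\[
P(c,c')=\pi(c')\Lambda(c',c)/\pi(c)
\]
is stochastic. It describes the class of a line going backward in time.

Every line eventually reaches $g_0$. After that, its generation lengths have the aperiodic law $w_a=A(g_0,a)/W_0$. Hence $P^j$ converges exponentially fast to the stationary law
\[
\rho(g_0,a)=\beta\sum_{a'>a}w_{a'},\qquad \beta=\Big(\sum_aaw_a\Big)^{-1}.
\]
Here $\beta$ is the probability that an ancestor is newborn. Averaging over this fast chain, as is usual in coalescent theory \cite{mohle}, will give the rate $\lambda/N$ at which two lines merge and the rate $\mu/N$ at which rule (iii) links them:
\begin{align}
\lambda&=\sum_c\frac{\rho(c)^2-\rho(c^+)^2}{\pi(c)}=\frac{\beta^2}{b_0},\qquad
\mu=\frac{2\kappa}{\bar A^2}\Big[\sum_c\rho(c)A(c^+)\Big]^2,\label{rates}\\
\theta&=\frac\mu\lambda=\frac{\kappa b_0}{2b^2U_0^2}\Big(1+\sum_aw_a^2\Big)^2,\qquad \alpha=2+2\theta.\label{theta}
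\end{align}
The first sum telescopes, and the second equals $\beta W_0(1+\sum_aw_a^2)/2$.

We next count subgraphs. Let $H$ be a graph with $h$ vertices of degrees $d_v$, and let $\mathbf c=(c_1,\dots,c_h)$. Denote by $I_H(\mathbf c)$ the number of injective maps from $H$ into the population at the end of year $n$ that send edges to links and vertex $v$ into class $c_v$. The simple graph $H/uv$ is obtained by identifying $u$ and $v$, whether or not they are adjacent. Deleting a bridge splits $H$ into parts $H_1$ and $H_2$. On functions of $\mathbf c$, $P$ and $\rho$ act on each coordinate independently.

\emph{Lemma 1}: Prescribe the schedule $q_1,\dots,q_n$. For connected $H$, the ratio $I_H(\mathbf c)/[N\prod_v\pi(c_v)]$ converges in probability to a number $x_H(n;\mathbf c)$. It equals 1 for a single vertex, and
\begin{equation}\label{rec}
x_H(n)=\Xi_nP\,x_H(n-1)+S_H(n),
\end{equation}
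where $\Xi_n$ multiplies by $q_n^{d_v}$ for each newborn vertex $v$. The term $S_H(n)$ is a polynomial in the entries of the vectors $x_{H'}(n-1)$. Its coefficients are nonnegative and depend on $k$ and $n$ only through $q_n$. Each monomial, involving graphs with $h_1,h_2,\dots$ vertices, has order $\sum_i(h_i-1)\le h-2$. In a normal year, if the vectors $x_{H'}$ are replaced by constants $y_{H'}$, the terms of order $h-2$ have $\rho$-average
\begin{equation}\label{source}
\lambda\sum_{u<v}y_{H/uv}+\mu\sum_{\rm bridges}y_{H_1}y_{H_2}.
\end{equation}

\emph{Proof}: By the law of large numbers, the class fractions remain $\pi$ and the population size remains $N+o(N)$. At $n=0$ the usual second moment calculation gives $x_H=k^{h-1}$ for trees and $x_H=0$ otherwise. We go through the rules one at a time. Whenever the counts of connected graphs converge, the count of a graph with $j$ components, divided by $N^j$, converges to the product of the limits. This is because overlapping copies number $O(N^{j-1})$.

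Rule (ii) only relabels and discards classes. Under rule (iii), any fixed set of pairs is drawn with probability asymptotic to the product of the numbers $2\kappa A_iA_j/(\bar A^2N)$. If the new edges in a copy of $H$ form the set $E$, then $H\setminus E$ has at most $|E|+1$ components, with equality exactly when $E$ consists of bridges. Only such sets contribute at order $N$, and they give monomials of order $h-1-|E|$.

Under rule (iv), passing to sources maps a copy of $H$ onto a copy of a quotient of $H$, in which vertices with the same source are identified. Given the sources, each newborn vertex can be supplied in asymptotically $\Lambda(c',c)$ ways on average. The probability that the required links are then copied depends only on $H$, the identification, the set of newborn vertices, $q_n$ and the uniformly random order of the births. It is 1 if $q_n=1$. If no vertices are identified, it is the product of $q_n^{d_v}$ over the newborn vertices. Each identification lowers the order by one.

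Thus the conditional mean after each rule, divided by $N$, converges. Now apply the same calculation to two disjoint copies of $H$. An identification between the copies leaves a connected graph and contributes only $O(N)$, so the leading term is the square of the mean. The conditional variance is therefore $o(N^2)$, which proves the convergence and Eq.~(\ref{rec}).

Finally, identifying $u$ and $v$ in a source of class $c'$ carries the weight $P(c_u,c')P(c_v,c')/\pi(c')$, unless both are survivors, when it is impossible. Its $\rho$-average, summed over $c'$, is $\lambda$. The $\rho$-average of the weight of one new bridge is $\mu$. $\Box$

The test in rule (iv) compares $k$ with $N$ times the link density among the survivors. Write $e$ for a single edge. By Lemma 1, this quantity converges to
\[
\zeta_n=\langle x_e(n-1)\rangle+2\kappa/(1-b)^2,
\]
where the average is taken with $\pi$ conditioned on survival, in both coordinates. For a prescribed schedule and $n\ge2$, $\zeta_n$ is affine in $k$. Its constant term is positive because of the links between parents and offspring. So a tie $\zeta_n=k$ can occur for only countably many $k$, and we exclude these values throughout. W.h.p.\ the actual schedule is then the deterministic one in which a year $n\ge2$ is low exactly when $\zeta_n>k$. From now on we prescribe that schedule.

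Put $\phi_d=1-\beta+\beta q^d$, $\gamma_H=\prod_v\phi_{d_v}$ and $\gamma=\phi_1^2$. Define functions $Y_H(z)$ on $[\gamma,1]$ by $Y=1$ for a single vertex, and otherwise by
\begin{equation}\label{ode}
(1+\theta)Y_H'=\sum_{u<v}Y_{H/uv}+\theta\sum_{\rm bridges}Y_{H_1}Y_{H_2},\qquad Y_H(\gamma)=\gamma_HY_H(1).
\end{equation}
Since $\gamma_H<1$, this determines positive increasing functions $Y_H$ recursively. In particular $Y_e=z$.

\emph{Lemma 2}: For large $k$, successive low years are $(1-\gamma)k/(\lambda+\mu)+O(1)$ years apart, and $x_H=O(k^{h-1})$ in all years. In a regular year $n$ that comes $j$ years after the last low year,
\begin{equation}\label{lim}
x_H(n;\mathbf c)=k^{h-1}[Y_H(z)+o(1)],\qquad z=\min\{1,\gamma+(\lambda+\mu)j/k\},
\end{equation}
for every $\mathbf c$. The same holds for $x_H(n-1;\mathbf c)$.

\emph{Proof}: In normal years $S_e$ is a fixed vector with $\rho$-average $\lambda+\mu$. Since $x_e(0)=k$, the first low year comes within $O(1)$ years, while $x_e=k+O(1)$.

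Suppose that year $n_0$ is low and that all entries of $x_e(n_0-1)$ are within $B$ of $k$. Let $\psi_j(c)$ be the probability that the line of class $c$ is newborn $j$ years back. Until the next low year, Eq.~(\ref{rec}) and the mixing of $P$ give
\[
x_e(n_0+j;c_1,c_2)=k[1-\delta\psi_j(c_1)][1-\delta\psi_j(c_2)]+(\lambda+\mu)j+O(B+1).
\]
The average $\langle\psi_j\rangle$ over surviving classes tends to $\beta$. It is positive for every $j$, because $\psi_j(g_0,j\bmod R)>0$. It is thus bounded below, and no low year occurs for the next $\epsilon k$ years. After that, mixing makes the entries of $x_e$ equal up to $O(1)$, with a constant independent of $B$, and their $\rho$-average grows by $\lambda+\mu$ per year. The next low year therefore comes after $(1-\gamma)k/(\lambda+\mu)+O(B+1)$ years. At that time $x_e=k+O(1)$, again with a constant independent of $B$. Taking $B$ larger than this constant proves the first claim by induction.

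For the other claims we use induction on $h$, and prove Eq.~(\ref{lim}) whenever $n/k\to\infty$ and $j\ge\ln^2k-1$. The induction hypothesis gives $S_H=O(k^{h-2})$. Call a low year together with the normal years that follow it a cycle. Over a cycle, the linear part of Eq.~(\ref{rec}) has maximum norm $\gamma_H+o(1)<1$, and the terms $S_H$ add $O(k^{h-1})$. Hence $x_H=O(k^{h-1})$.

Put $y_H=\rho\cdot x_H$. For $j\ge\ln^2k-1$, mixing gives $x_H=y_H+O(k^{h-2})$. So a low year multiplies $y_H$ by $\gamma_H$, up to $O(k^{h-2})$, while a normal year adds $\rho\cdot S_H$. In all but $O(\ln^2k)$ years of a late cycle, this increment is given by Eq.~(\ref{source}) with $y_{H'}=k^{h'-1}Y_{H'}$, up to $o(k^{h-2})$. The increments form a Riemann sum with step $(\lambda+\mu)/k$. If $y_H=\xi k^{h-1}$ at the end of the preceding cycle, we obtain
\[
y_H/k^{h-1}=\gamma_H\xi+\int_\gamma^zY_H'(s)\,ds+o(1).
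\]
At $z=1$ this is, up to $o(1)$, a contraction in $\xi$ with fixed point $Y_H(1)$. The number of cycles tends to infinity, so Eq.~(\ref{lim}) follows. $\Box$

The mean degree is thus $k(z+o(1))$ and follows a sawtooth between $\gamma k$ and $k$. If $H$ has $|E(H)|$ edges, then $1-\gamma_H=2\beta\delta|E(H)|+O(\delta^2)$. Integrating Eq.~(\ref{ode}) therefore gives $Y_H=t_H/\alpha^{h-1}+O(\delta)$, where $t=1$ for a single vertex and
\begin{equation}\label{t}
|E(H)|\,t_H=2\sum_{u<v}t_{H/uv}+(\alpha-2)\sum_{\rm bridges}t_{H_1}t_{H_2}.
\end{equation}

We can now analyze the network, starting with its path lengths. In a random graph of mean degree $k$ the typical distance is $\ln N/\ln k$ \cite{hofstad}.

\emph{Theorem 1}: Let $\kappa>0$ and $\eta>0$. For all sufficiently large $k$ and every regular year, the distance $\ell$ between two uniformly chosen individuals satisfies
\begin{equation}
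(2-\eta)\frac{\ln N}{\ln k}\le\ell\le(2+\eta)\frac{\ln N}{\ln k}
\end{equation}
with probability at least $1-\eta$ when $N$ is large. If $\kappa=0$ and $k$ is large, the two individuals are w.h.p.\ not connected.

\emph{Proof of the upper bound}: We use the standard exploration from both ends. Condition on the network $G^-$ of survivors just before rule (iii) in year $n$, and put $J=\lceil k/\ln k\rceil$. Call a survivor good if it has at least $J$ active neighbors, and it and all its neighbors have degree at most $\Delta$. By Theorem 3 below, whose proof uses only Lemmas 1 and 2, all but a fraction $o(1)$ of each class have $J$ active neighbors. The second moment of the degree is bounded as $N\to\infty$. We can therefore choose $\Delta$, independent of $N$, so that all but a fraction $o(1)$ of each class are good.

A Poisson number of draws with mean $\kappa N/2$ is w.h.p.\ smaller than $int\{\kappa N\}$. So the links drawn in rule (iii) w.h.p.\ contain a random graph on the active survivors with independent links of probability $\epsilon/N$. We use only these links and those of $G^-$.

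Replace each of the two chosen individuals by its parent if it is newborn. With probability $1-o(1)$ the resulting vertices are good and at distance at least 3 in $G^-$. Declare them \emph{centers}, and give each center $J$ of its active neighbors as \emph{leaves}. A vertex is \emph{fresh} if it is good, active and at distance at least 3 in $G^-$ from all centers so far. Test each leaf in turn for a new link to a fresh vertex. If there is one, make one such vertex a center of the next generation.

A center excludes at most $1+\Delta+\Delta^2$ vertices. While there are $o(N)$ centers, at least $\epsilon N$ vertices are therefore fresh. No pair is tested twice, so each test succeeds with conditional probability at least $\epsilon$. By the Chernoff bound, $m$ centers produce at least $\epsilon Jm/2$ new ones, except with probability $e^{-\epsilon Jm/8}$. These probabilities sum to $o(1)$ over the generations.

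Stop each of the two explorations when a generation contains $N^{1/2}\ln N$ centers. The two final sets of leaves are w.h.p.\ joined by an untested link. Each generation costs two steps, so $\ell\le(2+o(1))\ln N/\ln(\epsilon J/2)=(2+o(1))\ln N/\ln k$. $\Box$

\emph{Proof of the lower bound}: There are four steps.

(a) Estimates on the pedigree. A \emph{node} of depth $s$ is an individual alive at the end of year $n-s$. For a present individual $x$, let $x_s$ be the node reached by passing to the source $s$ times. For a node $u$ of depth $s$, put $F(u)=\{x:x_s=u\}$. We keep only nodes with $F(u)$ nonempty, and let $\nu_sN$ be their number at depth $s$. Let $Q_x(d)$ be the product of $q_{n-j}$ over those $j\le d-2$ for which $x_j$ is newborn. For each fixed integer $p\ge1$, w.h.p.\ and for all $d\le n$,
\begin{equation}\label{ped}
\nu_d\le\frac K{d+1},\qquad
\frac1N\sum_{u\ {\rm of\ depth}\ d}|F(u)|^p\le K_p(d+1)^{p-1},\qquad
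\frac1N\sum_xQ_x(d)\le Ke^{-\epsilon d/k}.
\end{equation}

The first bound is a version of Kolmogorov's estimate for critical branching. Condition on the classes of all individuals and of their parents. Parents are then independent and uniform within their classes, and the nodes kept at depth $s$ are determined by later choices. If $\nu_s'N$ of these nodes are newborn, a fixed fraction of them choose parents in one class, which has at most $2N$ members. Counting repeated choices, which are concentrated by the bounded differences inequality, gives $\nu_{s+1}\le\nu_s-\epsilon\nu_s'^2$ up to an error that vanishes as $N\to\infty$. Every line contains a newborn node in any 33 consecutive years, so $\sum_{j=s}^{s+32}\nu_j'\ge\nu_{s+33}$. Hence $\nu_{s+33}\le\nu_s-\epsilon\nu_{s+33}^2$ in the limit, and $1/\nu_s$ grows at least linearly.

For the second bound, run an auxiliary network on the same pedigree. It starts empty at the end of year $n-d$, has no new links, and copies with probability 1. Its components are cliques on the sets $F(u)$. Lemma 1 applies to it, and induction on $p$ in Eq.~(\ref{rec}) bounds the density of cliques of size $p$ by $K_p(d+1)^{p-1}$.

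For the third bound, the law of large numbers shows that the average of $Q_x(d)$ converges to its expectation along the chain $P$. Each complete cycle multiplies the maximum norm of this expectation by at most $\phi_1+o(1)<1$. There are at least $\epsilon d/k-2$ such cycles.

(b) Blocks. Condition on a pedigree satisfying Eq.~(\ref{ped}), including the order of births. Give each newborn one independent coin for every other individual, deciding whether a link to that individual would be copied. A \emph{founding link} is an initial link or a link drawn in rule (iii). It joins two nodes of equal depth. Adding founding links can only shorten distances. By Poisson comparison, we may thus assume that they are independent, with probability $K/N$ at depths below $n$ and $Kk/N$ at depth $n$.

The depth of a present link $xy$ is the least $d$ such that $x_d=y_d$ or a founding link joins $x_d$ and $y_d$. For the link to have this depth, each newborn $x_j$ with $j\le d-2$ must have succeeded with one coin, which is specified by the pedigree and $y$. These coins all succeed with probability $Q_x(d)$.

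Let $s(x)$ be the maximum of $\tau$ and the depths of the links at $x$. Among the nodes $x_{s(x)}$, take those $u$ that have no other such node as an ancestor. Their sets $F(u)$ partition the population, and we call them blocks. Every link at a member of $F(u)$ has depth at most the depth of $u$. Consequently, a link between two blocks comes from a founding link between descendants of their roots, where a node counts as its own descendant.

Call a block \emph{deep} if its root $u$ has depth $d>\tau$. Some member of it then has a link of depth exactly $d$, so the following event $E(u)$ occurs. There are $x\in F(u)$ and $y$ with $x_j\ne y_j$ for $j<d$, such that $y_d$ equals $u$ or is joined to $u$ by a founding link, and the coins specified above succeed.

(c) Counting paths. Take a path of length at most $L$ from $x$ to $y$. Go to its last vertex in the block of $x$, step into the next block, and repeat. This gives distinct blocks with roots $u_0,\dots,u_m$, each with an entry vertex and an exit vertex. Give a block type 2 if it is deep. Otherwise give it type 0 if entry and exit coincide, and type 1 if they do not. At most $L-m$ blocks have type 1.

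Consecutive blocks are joined by a founding link between nodes $v_{i-1}'$ and $v_i$. Put $v_0=x$ and $v_m'=y$. Both $v_i$ and $v_i'$ descend from $u_i$, and in a block of type 0 one of them descends from the other.

Fix these nodes, with the sets $F(u_i)$ disjoint, and condition on the $m$ founding links being present. For a root $u_i$ of depth $d>\tau$, a union bound over the pairs in the definition of $E(u_i)$ gives
\[
\Pr[E(u_i)]\le\Big(|F(u_i)|+Kk+\sum_{j}|F(u_j)|\Big)\sum_{x\in F(u_i)}Q_x(d).
\]
Here $j$ runs over those of $i\pm1$ that are deep, and this term accounts for the links on which we conditioned. The term $Kk$ accounts for all other founding links, since $\sum_v|F(v)|\le2N$ at each depth.

A coin influences at most one of the events $E(u_i)$, and a founding link at most two. Finner's inequality \cite{finner} states that if each of finitely many independent variables influences at most two events $E_i$, then $\Pr[\bigcap E_i]\le\prod\Pr[E_i]^{1/2}$. Bound the sum in parentheses by $Kk|F(u_i)|\prod_j|F(u_j)|$. Charge the extra factor $k$ of a founding link of depth $n$ to the block that it enters, which is deep. The configuration then has probability at most $(K/N)^m\prod_{\rm deep}\omega(u_i)$, where
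\[
\omega(u)=Kk^{3/2}|F(u)|^{3/2}\Big(\sum_{x\in F(u)}Q_x(d)\Big)^{1/2}.
\]

Define three matrices indexed by the depths $s,s'\in\{0,\dots,n\}$ of $v_i$ and $v_i'$. For $s,s'\le\tau$, put $M_0(s,s')=\nu_{\min(s,s')}$, and let $NM_1(s,s')$ be the number of pairs of nodes of these depths with a common ancestor of depth $\tau$. Both matrices vanish elsewhere. Let $NM_2(s,s')$ be the sum of $\omega(u)|F(u)|^2$ over nodes $u$ of depth $d>\tau$ with $d\ge s,s'$. A node $u$ has at most $|F(u)|$ kept descendants of each depth. The expected number of pairs at distance at most $L$ is therefore at most
\begin{equation}\label{paths}
N\sum_{m\le L}K^m\sum_{i_0,\dots,i_m}(M_{i_0}\cdots M_{i_m})(0,0),
\end{equation}
where at most $L-m$ of the types $i_0,\dots,i_m$ equal 1.

(d) Norms. We bound the Euclidean operator norms, using the Frobenius norm for $M_0$ and $M_1$. By Eq.~(\ref{ped}),
\[
\|M_0\|^2\le2(\tau+1)\sum_s\nu_s^2\le K\tau.
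\]
For $M_1$, fix $\sigma>0$ and treat separately the roots with $|F(u)|\le\tau^{1+\sigma}$ and the others. Choosing $p\ge2+1/\sigma$ in Eq.~(\ref{ped}), we get for $s\ge s'$
\[
M_1(s,s')\le\tau^{1+\sigma}\nu_s+K_p\tau^{p-1-(1+\sigma)(p-2)}\le\frac{K\tau^{1+\sigma}}{s+1}.
\]
Thus $\|M_1\|^2\le K\tau^{2+2\sigma}\ln\tau$. The nodes of depth $d$ contribute to $M_2$ a constant square block of side $d+1$. By the Cauchy--Schwarz inequality and Eq.~(\ref{ped}) with $p=7$,
\[
\|M_2\|\le Kk^{3/2}\sum_{d>\tau}d^4e^{-\epsilon d/k}=o(1).
\]

For large $k$, with $\Gamma=k^{1/2+\sigma}$, we therefore have $\|M_0\|,\|M_2\|\le\Gamma$ and $\|M_1\|\le\Gamma^2$. Expression (\ref{paths}) is then at most $N(K\Gamma)^{L+1}$. For $L=(2-5\sigma)\ln N/\ln k$ and large $k$, this is a vanishing fraction of $N^2$. The lower bound follows with $\sigma=\eta/5$.

If $\kappa=0$, all founding links have depth $n$, so for $m\ge1$ every block on the path is deep. Since $\|M_2\|=o(1)$, expression (\ref{paths}) is $O(N)$ even with $L=\infty$. $\Box$

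Ref.~\cite{lm} attributes the small-world effect to the copying of links. Theorem 1 shows that copying alone does not even give a giant component in the sparse regime, so the short paths require rule (iii).

We turn to clustering. Let $C$ be the fraction of connected triples that are closed, and let $C_{WS}$ be the local clustering coefficient of \cite{ws}, averaged over the vertices. Write $\triangle$ for the triangle and $\wedge$ for the path with two edges, so that $\gamma_\triangle=\phi_2^3$ and $\gamma_\wedge=\phi_1^2\phi_2$.

\emph{Theorem 2}: In regular years, w.h.p.,
\begin{equation}\label{C}
C=\frac3{3+2\theta}\;
\frac{z^2+(\gamma_\triangle-\gamma^2)/(1-\gamma_\triangle)}{z^2+(\gamma_\wedge-\gamma^2)/(1-\gamma_\wedge)}+o(1),
\end{equation}
and both $C$ and $C_{WS}$ are bounded away from zero. As $\delta\to0$,
\begin{equation}\label{C0}
C\to\frac2{3+2\theta},\qquad
C_{WS}\to3+6\alpha-6\alpha(\alpha+1)\sum_{j\ge1}\frac1{(\alpha+j)^2}.
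\end{equation}

\emph{Proof}: By Lemma 2, $C=Y_\triangle/Y_\wedge+o(1)$. Equation (\ref{ode}) reads
\begin{equation}\label{small}
(1+\theta)Y_\triangle'=3z,\qquad(1+\theta)Y_\wedge'=(3+2\theta)z,
\end{equation}
and its boundary conditions give Eq.~(\ref{C}). Equation (\ref{t}) gives $t_e=\alpha$, $t_\triangle=2\alpha$ and $t_\wedge=\alpha(\alpha+1)$, hence the first limit.

Let $D$ be the degree of a uniformly chosen vertex, and $V\le D^2$ the number of ordered pairs of its neighbors that are linked. The Cauchy--Schwarz inequality gives $C_{WS}\ge(\mathbb EV)^2/\mathbb E(VD^2)$, which is bounded below by Lemma 2.

For the second limit, weight the law of $\alpha D/k$ by $\alpha^2V/k^2$. The $j$th moment of this measure tends to $u_j=t_H$, where $H$ is a triangle with $j$ pendant edges at one vertex. For a star with $d$ leaves, Eq.~(\ref{t}) gives $t=(\alpha)_d=\alpha(\alpha+1)\cdots(\alpha+d-1)$. In $H$, the three identifications inside the triangle give a star with $j+1$ leaves. The other $3j+j(j-1)/2$ identifications, and the $j$ bridges, each remove one pendant edge. Therefore
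\[
(j+3)u_j=6(\alpha)_{j+1}+j(j+3+\alpha)u_{j-1}.
\]
Since $u_j\le(\alpha)_{j+2}$, these moments determine a limiting measure, whose Laplace transform $G(s)$ is analytic for ${\rm Re}\,s>-1$. The recursion becomes
\[
s(1+s)G'+[3+(\alpha+4)s]G=6\alpha(1+s)^{-\alpha-1}.
\]
The solution that is bounded at $s=0$ is
\[
G(s)=6\alpha s^{-3}(1+s)^{-\alpha-1}[s^2/2-s+\ln(1+s)].
\]

Local clustering is at most 1, and by Theorem 3 the limit of $D/k$ has no mass at zero. So $C_{WS}$ tends to the moment of order $-2$ of the limiting measure, which is $\int_0^\infty sG(s)\,ds$. Substituting $1+s=e^y$ and writing $f(y)=y/(e^y-1)$, this integral becomes
\[
3-6\alpha\int_0^\infty(f'+f)e^{-\alpha y}dy=3+6\alpha-6\alpha(\alpha+1)\int_0^\infty fe^{-\alpha y}dy.
\]
The last integral equals $\sum_{j\ge1}(\alpha+j)^{-2}$. $\Box$

The link density tends to zero, so Theorems 1 and 2 together establish the small-world property for $\kappa>0$. At $\theta=0$ the limits in Eq.~(\ref{C0}) are $2/3$ and $60-6\pi^2\approx0.78$. The value $2/3$ agrees with the ratio of the expected counts found for the Moran model in \cite{bdl}.

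The degree distribution in \cite{lm} resembles a Poisson law with a heavier right side. In the sparse regime we find that its width is of the same order as its mean.

\emph{Theorem 3}: Along regular years in which $z$ converges, $D/k$ converges to a law on $(0,\infty)$. The limit is the same for vertices of any given class. If only neighbors in a given set of classes are counted, it is scaled by the $\pi$-mass of that set. These statements also hold one year earlier. As $\delta\to0$, the limit tends to the gamma law with mean 1 and shape $\alpha=2+2\theta$.

\emph{Proof}: By Lemma 2, the moments of $D/k$ tend to the functions $Y_d(z)$ of the stars with $d$ leaves, whatever the classes. A star has $d(d+1)/2$ pairs of vertices and $d$ bridges, so
\[
Y_d'=\alpha^{-1}d(\alpha+d-1)Y_{d-1},\qquad Y_d(\gamma)=\phi_1^d\phi_dY_d(1).
\]
Since $\phi_1^d\phi_d\le\gamma$, we get $Y_d\le K^d(d!)^2$. Carleman's condition for laws on $[0,\infty)$, namely $\sum_dY_d^{-1/(2d)}=\infty$, therefore holds. The moments determine the law, and convergence follows.

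The differential equations are the moment equations of the diffusion $dX=dz+(2X/\alpha)^{1/2}dB$. This is a multiple of a squared Bessel process of dimension $2\alpha\ge4$, which is almost surely positive at every positive time \cite{ry}. Starting it from the law at $\gamma$ shows that there is no mass at zero for $z>\gamma$. By the boundary condition, the law at $\gamma$ is the law at 1 multiplied by an independent positive factor, equal to $q\phi_1$ with probability $\beta$ and to $\phi_1$ otherwise. So it has no mass at zero either. As $\delta\to0$ the moments tend to $(\alpha)_d/\alpha^d$, which are those of the stated gamma law. $\Box$

The shape 2 obtained at $\theta=0$ is the one found in \cite{bdl}.

Finally, we consider the assortative coefficient $r$, the Pearson correlation of the degrees at the two ends of a uniformly chosen link \cite{newman}. Write $\sqcap$ for the path with three edges, and $Y_3$ for the function of the star with three leaves.

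\emph{Theorem 4}: In regular years, w.h.p.,
\begin{equation}\label{r}
r=\frac{zY_\sqcap-Y_\wedge^2}{zY_3-Y_\wedge^2}+o(1).
\end{equation}
For every $q\in(0,1)$ and $\kappa\ge0$, this ratio is bounded away from zero on $[\gamma,1]$. As $\delta\to0$,
\begin{equation}\label{r0}
r\to\frac7{9+6\theta},\qquad\frac rC\to\frac76.
\end{equation}

\emph{Proof}: Sum the quantities $1$, $d_u$, $d_u^2$ and $d_ud_v$ over ordered links $uv$. To leading order in $k$, the sums count copies of $e$, $\wedge$, the star with three leaves and $\sqcap$, respectively. This gives Eq.~(\ref{r}), provided that its denominator is positive. The denominator is at least the numerator, because $2d_ud_v\le d_u^2+d_v^2$. It thus suffices to prove that $Z=Y_\sqcap-Y_\wedge^2/z$ is positive.

In $\sqcap$, identifying the two ends gives a triangle, and the other five identifications give $\wedge$. The two outer bridges leave $\wedge$ and a vertex, and the middle bridge leaves two edges. Hence
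\[
(1+\theta)Y_\sqcap'=(5+2\theta)Y_\wedge+Y_\triangle+\theta z^2.
\]
Together with Eq.~(\ref{small}), this gives the identity
\begin{equation}
Z'=\frac{Y_\triangle}{1+\theta}+(Y_\wedge-z^2)\Big(\frac{Y_\wedge}{z^2}-\frac\theta{1+\theta}\Big).
\end{equation}
Now $Y_\wedge-z^2$ is the limiting variance of $D/k$, so both factors in the product are nonnegative, and $Z'>0$. Moreover, $\gamma_\sqcap=\phi_1^2\phi_2^2=\gamma_\wedge^2/\gamma$, so that $Z(\gamma)=\gamma_\sqcap Z(1)$. Therefore $(1-\gamma_\sqcap)Z(1)=\int_\gamma^1Z'\,dz>0$, and $Z\ge Z(\gamma)>0$ throughout.

For the limit, Eq.~(\ref{t}) gives $t_\sqcap=\alpha(\alpha^2+2\alpha+10/3)$. Then $t_et_\sqcap-t_\wedge^2=7\alpha^2/3$ and $t_e(\alpha)_3-t_\wedge^2=\alpha^2(\alpha+1)$. Their ratio is $7/[3(\alpha+1)]=7/(9+6\theta)$. $\Box$

In summary, the sparse Li--Maini network is an assortative small world for every positive rate of new links and every inheritance probability in $(0,1)$, including the value $0.9$ of \cite{lm}. Its typical distance is twice that of a random graph, and Eq.~(\ref{ode}) gives all its connected subgraph densities. For small $\delta$, the effects of ageing, mutation and selection on these densities enter only through the number $\theta$ of Eq.~(\ref{theta}), and they cancel in the relation $r=7C/6$. These are limit theorems, with $N\to\infty$ taken first. They give no error bounds for the dense networks of at most 1000 vertices simulated in \cite{lm}. The dense regime, the removal of isolated individuals and the sexual Penna model remain open.

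\end{document}
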